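\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\A}{{\mathbb A}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cplx}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ga}{{\mathbb G}_{\bf a}}
\newcommand{\gm}{{\mathbb G}_{\bf m}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\adj}{\operatorname{adj}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{keylem}[thm]{Key Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
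\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf On periods and complete families of \\ $\aone$-contractible quotients}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study strictly quasi-affine quotients of affine space by the additive group over
fields of characteristic $0$. Asok and Doran showed that these $\aone$-contractible
varieties have moduli of arbitrary dimension from dimension $6$ on. We extend their
theorem to every dimension $\geq 4$, which is the whole range in which it can hold, and
we show that the parameter space can be any quasi-projective scheme. In particular there
are complete families. In dimension $4$ the members of our families all have the same
boundary and the same cylinder, and we separate them by the periods of a volume form.
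These periods are Grothendieck residues. Together with an intersection form they give a
complete classification of a natural class of quotients of $\A^5$. We also construct, in
every dimension $\geq 4$, complete families whose members stay distinct after
multiplication by any affine space, even as complex manifolds.
\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}
\subsubsection*{History and Motivation}
In 1990, Winkelmann found a free action of $\ga$ on $\A^5$ whose quotient is a smooth
affine quadric with a plane removed (see \cite{Wi} \S 2). This fourfold is quasi-affine
but not affine. Asok and Doran observed that it is contractible in the $\aone$-homotopy
theory of Morel and Voevodsky \cite{MV}, and made a systematic study of such quotients.
They obtained countably many examples in each dimension $m \geq 4$ (\cite{AD} Theorem
5.1). Their main theorem (\cite{AD} Theorems 1.3 and 5.3) concerns moduli. For $m \geq 6$
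and any $n$, it gives a smooth family over some $n$-dimensional base whose fibers are
pairwise non-isomorphic, strictly quasi-affine, $\aone$-contractible $m$-folds. Each
fiber is the complement of a smooth subvariety of codimension $\geq 2$, its
{\em boundary}, in a smooth affine variety.

Moduli in lower dimensions have since been found among {\em affine} varieties. Dubouloz
and Fasel \cite{DFa} proved that certain deformed Koras--Russell threefolds are
$\aone$-contractible, and Dubouloz and Ghosh \cite{DG} extended these families to all
higher dimensions. Building on the counterexample to cancellation in \cite{OAI}, Asok,
Dubouloz, Wendt and Wittich \cite{ADWW} constructed, for $m \geq 4$, families of affine
$m$-folds whose cylinders are $\A^{m+1}$. In each of these families the members become
isomorphic after multiplication by an affine space, and the base is affine. Further
strictly quasi-affine examples appear in \cite{ADF,ADO}; see also the survey \cite{AO}.
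As far as we know, however, the bound $m \geq 6$ for strictly quasi-affine moduli has not
been lowered. We determine the exact range, and remove the restriction on the base.

\begin{thm}[See Theorem \ref{thm:moduli} and Corollary \ref{cor:sharp}]
\label{thm:intromoduli}
Let $m \geq 4$ and let $S$ be any quasi-projective $k$-scheme, for instance $\PP^n$.
\begin{itemize}
\item There is a smooth morphism $\cX \to S$ of relative dimension $m$ whose fibers are
pairwise non-isomorphic, strictly quasi-affine and $\aone$-contractible. Each fiber is
the base of a $\ga$-torsor with total space $\A^{m+1}$.
\item One has $\cX = \cY \setminus \cZ$, where $\cY \to S$ is smooth and affine, and the
closed subscheme $\cZ \subset \cY$ is smooth over $S$ of relative codimension $2$.
\end{itemize}
The bound on $m$ is sharp. For $m \leq 3$, no smooth $\aone$-contractible $m$-fold is the
complement of a non-empty closed subset of codimension $\geq 2$ in an affine variety.
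\end{thm}

Winkelmann, and Asok and Doran, distinguish quotients by their boundaries. With suitable
examples this method also reaches $m = 5$. Dimension $4$ is different. There the
components of a smooth boundary in a smooth affine variety are forced to be acyclic
(Remark \ref{rem:acyclic}), and in our examples they are affine planes. We use instead
the periods of the volume form of the ambient affine fourfold. For a large class of
quotients this leads to a complete classification.

Let $f = (f_1,f_2): \A^2 \to \A^2$ be a morphism such that the scheme $T_f = f^{-1}(0)$
is finite and non-empty. Put
$$
X_f = \{ f_2(x)p_1 - f_1(x)p_2 = z(1+z) \} \setminus \{ f_1 = f_2 = 1+z = 0 \}
\subset \A^5.
$$
This fourfold is a quotient of $\A^5$ by $\ga$, and $f = \mathrm{id}$ gives Winkelmann's
example. For $c \in T_f$, let $\mu_c(f)$ be the length of $T_f$ at $c$, and let
$\rho_c(f)$ be the Grothendieck residue of $dx_1 \wedge dx_2/f_1f_2$ at $c$. We call $f$
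{\em curvilinear} if its differential is non-zero at every point of $T_f$.

\begin{thm}[See Theorem \ref{thm:classification}]
\label{thm:introclass}
Suppose $k$ is algebraically closed and $f,g$ are curvilinear. Then $X_f \cong X_g$ if
and only if there are a bijection $\sigma: T_f(k) \to T_g(k)$ and a scalar
$\lambda \in k^*$ such that
$$
\mu_{\sigma(c)}(g) = \mu_c(f) \quad \text{and} \quad
\rho_{\sigma(c)}(g) = \lambda \rho_c(f) \qquad \text{for all } c.
$$
Every non-empty finite list of pairs $(\mu,\rho) \in \Z_{\geq 1} \times k$ that omits
$(1,0)$ arises from a curvilinear $f$.
\end{thm}

The residues are lost on passing to $X_f \times \aone$. Using other examples, we obtain
moduli that survive stabilization in the same range of dimensions.

\begin{thm}[See Theorem \ref{thm:stable}]
\label{thm:introstable}
For every $m \geq 4$ and every quasi-projective $S$, there is a family
$\cX = \cY \setminus \cZ \to S$ as in the first item of Theorem \ref{thm:intromoduli}
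such that, for every $j \geq 0$, the varieties $\cX_s \times \A^j$ are pairwise
non-isomorphic. Over $\cplx$ they are pairwise non-biholomorphic. For $m \geq 5$ the
second item of Theorem \ref{thm:intromoduli} holds as well. For $m = 4$ the morphism
$\cY \to S$ is flat and affine with normal fibers, in which $\cZ$ has codimension $2$.
\end{thm}

For $m = 4$ we have not been able to make the fibers of $\cY$ smooth in Theorem
\ref{thm:introstable}; see Question \ref{q:stable}.

\subsubsection*{Contents}
In \S \ref{s:quotients} we write down the $\ga$-actions and compute their quotients (Key
Lemma \ref{lem:key}). The heart of the paper is \S \ref{s:periods}, where we calculate
periods and intersection numbers (Theorem \ref{thm:periods}) and prove the
classification. In \S \ref{s:examples} we construct the families over projective space
and treat dimensions $\leq 3$. In \S \ref{s:comments} we record a consequence for group
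actions and two questions that we leave open.

\subsubsection*{Conventions}
All fields have characteristic $0$, and $k$ is the base field. Varieties are separated,
integral and of finite type. A variety is {\em strictly quasi-affine} if it is
quasi-affine and not affine. The fibers of $\cX \to S$ are {\em pairwise non-isomorphic}
if, for every algebraically closed extension $K$ of $k$, distinct points of $S(K)$ have
fibers that are not isomorphic over $K$. Boundaries carry their reduced structure.
Homology and cohomology of complex varieties refer to the classical topology.

\subsubsection*{Acknowledgements}
Our actions are variations on those of \cite{Wi} and \cite{AD}, and the extension of
isomorphisms across the boundary is taken from those papers. The varieties $X_f$ with
$f = (x_1^a,x_2^b)$ are among those of \cite{ADF,ADO}. The de Rham class of a volume form
was used by Dubouloz and Finston \cite{DFi} to recognize exotic affine $3$-spheres. There
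the middle cohomology has rank one and the invariant is whether the class vanishes; here
we use ratios of periods. The integers $\mu_c$ play the role of Fieseler's topological
invariant of Danielewski surfaces \cite{Fi}. Completing a matrix to obtain an isomorphism
of cylinders is a device used in \cite{DMP,DG}.

\section{Quotients by triangular actions}
\label{s:quotients}
In this section we describe the quotients from which all our examples are drawn. We need
only one fact from $\aone$-homotopy theory: a Zariski locally trivial bundle of affine
spaces over a smooth scheme is an $\aone$-weak equivalence (\cite{MV} \S 3 Example 2.3).

\subsubsection*{The actions and a key lemma}
Let $R = k[x_1,\ldots,x_d]$ with $d \geq 2$. Fix $f_1,f_2 \in R$ whose common zero locus
$T \subset \A^d$ has codimension $2$, and fix $\psi \in R[z]$ with
$\psi \equiv 1 \bmod z$. In $\A^{d+3} = \Spec R[p_1,p_2,z]$ put
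\begin{equation}
\label{eq:Y}
Y = \{ f_2p_1 - f_1p_2 = z\psi \}, \qquad Z = \{ f_1 = f_2 = \psi = 0 \}, \qquad
X = Y \setminus Z.
\end{equation}
The polynomial $\psi$ does not vanish identically on any line $\{x\} \times \aone$. Hence
$\dim Z \leq d$, while $Y$ has pure dimension $d+2$.

On a second affine space $W = \Spec R[y_1,y_2,u]$, put $z = f_1y_2 - f_2y_1$ and let
$\ga$ act by
$$
s \cdot (x,y_1,y_2,u) = (x,\ y_1 + sf_1,\ y_2 + sf_2,\ u + s\psi(z)).
$$
The functions $z$ and $p_i = f_iu - \psi(z)y_i$ are invariant, and they satisfy the
equation of $Y$. They define a morphism $\pi: W \to Y$.

\begin{keylem}
\label{lem:key}
The morphism $\pi$ is a Zariski locally trivial $\ga$-torsor over $X$. Thus $X$ is a
smooth $\aone$-contractible variety of dimension $d+2$. Moreover, $Y$ is a normal variety,
$k[X] = k[Y]$, and $k[Y]^* = k^*$. If $Z \neq \emptyset$, then $X$ is strictly
quasi-affine.
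\end{keylem}

\begin{proof}
At a point of $W$ where $f_1 = f_2 = 0$ we have $z = 0$ and $\psi = 1$. So $\pi$ maps $W$
to $X$, which is covered by the principal open sets $Y_{f_1}$, $Y_{f_2}$ and $Y_\psi$.

On $\pi^{-1}(Y_{f_1})$ the function $y_1/f_1$ is an equivariant map to $\ga$. This open
set is therefore the product of $\ga$ with its subscheme $\{y_1 = 0\}$. On that subscheme
$z = f_1y_2$ and $p_1 = f_1u$, so $\pi$ maps it isomorphically onto
$Y_{f_1} = \Spec R[f_1^{-1}][z,p_1]$. The case of $Y_{f_2}$ is symmetric. On
$\pi^{-1}(Y_\psi)$ we use the equivariant function $u/\psi$. The subscheme $\{u = 0\}$
maps isomorphically onto $Y_\psi$, with inverse $y_i = -p_i/\psi$. This proves the first
two assertions.

The hypersurface $Y$ is smooth and irreducible outside $Z$, which has codimension
$\geq 2$. By Serre's criterion $Y$ is normal, and so $k[X] = k[Y]$. This ring is contained
in the polynomial ring $k[W]$, so its units are constant. Finally, if $X$ is affine, then
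$X = \Spec k[X] = Y$.
\end{proof}

\begin{cor}
\label{cor:extend}
Let $(X,Y,Z)$ and $(X',Y',Z')$ be as in \eqref{eq:Y}, and let $j \geq 0$. Any isomorphism
$X \times \A^j \to X' \times \A^j$ extends to an isomorphism
$Y \times \A^j \to Y' \times \A^j$ carrying $Z \times \A^j$ onto $Z' \times \A^j$. Over
$\cplx$ the same is true of biholomorphisms.
\end{cor}

\begin{proof}
On a normal variety, regular functions extend across closed subsets of codimension
$\geq 2$, and so do holomorphic functions. Apply this to the coordinates of the given map
and of its inverse.
\end{proof}

\subsubsection*{Pulling back Winkelmann's example}
When $\psi = 1+z$ we write $X_f$, $Y_f$, $Z_f$ for the varieties in \eqref{eq:Y}, and
$T_f$ for the scheme $f^{-1}(0)$. Let
$$
Q = \{ \xi_2p_1 - \xi_1p_2 = z(1+z) \} \subset \A^5.
$$
The projection $Q \to \A^2_\xi$ is smooth, because no point of $Q$ has $\xi = 0$ and
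$2z+1 = 0$. The variety $Y_f$ is the base change of $Q$ along $f: \A^d \to \A^2$. Hence
$Y_f \to \A^d$ is smooth, and {\em $Y_f$ is smooth for every $f$}. For the same reason,
if $f$ depends algebraically on parameters, then the $Y_f$ form a smooth family. The
boundary is
\begin{equation}
\label{eq:boundary}
Z_f \cong (T_f)_{\mathrm{red}} \times \A^2.
\end{equation}

\section{Periods of four-dimensional quotients}
\label{s:periods}
In this section $k$ is algebraically closed, $d = 2$ and $\psi = 1+z$. By
\eqref{eq:boundary}, the boundary of $X_f$ is a disjoint union of planes $Z_c$, one for
each point $c \in T_f$. We first show that $X_f$ remembers the multiplicities and
residues of $f$, and then that for curvilinear $f$ it remembers nothing else.

\subsubsection*{Residues}
For $h \in R = k[x_1,x_2]$ consider the Grothendieck residues
$$
\varepsilon_{f,c}(h) = \Res_c \frac{h\, dx_1 \wedge dx_2}{f_1f_2}, \qquad
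\varepsilon_f = \sum_{c \in T_f} \varepsilon_{f,c}.
$$
The functional $\varepsilon_{f,c}$ factors through the local ring $\cO_{T_f,c}$. We use
the following standard properties (see \cite{GH} Chapter 5, \S\S 1--2, and \cite{Ha}
III.9 for the algebraic definition, which is compatible with field extensions).
\begin{itemize}
\item[(R1)] (Duality.) One has $\varepsilon_f(hh') = 0$ for all $h' \in R$ if and only if
$h \in (f_1,f_2)$.
\item[(R2)] (Transformation law.) If $g = Mf$ for a $2 \times 2$ matrix $M$ over $R$, and
$T_g$ is finite, then $\varepsilon_g(h \det M) = \varepsilon_f(h)$.
\item[(R3)] (Change of coordinates.) If $\alpha$ is an automorphism of $\A^2$ with
Jacobian $J \in k^*$, then
$\varepsilon_{f \circ \alpha}(h \circ \alpha) = J^{-1}\varepsilon_f(h)$.
\item[(R4)] (Trace.) Let $k = \cplx$. There are a ball $N$ around $0 \in \cplx^2$ and
disjoint open neighborhoods $N_c$ of the points $c \in T_f$ such that $f: N_c \to N$ is
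finite of degree $\dim \cO_{T_f,c}$. The function
$$
\tau_c(\xi) = \sum_{x \in N_c,\ f(x) = \xi} \frac{1}{\operatorname{Jac}(f)(x)},
$$
defined at the regular values $\xi$, extends holomorphically to $N$, and
$\tau_c(0) = \varepsilon_{f,c}(1)$.
\end{itemize}

\begin{defn}
For $c \in T_f$ put $\mu_c(f) = \dim_k \cO_{T_f,c}$ and
$\rho_c(f) = \varepsilon_{f,c}(1)$. We say that $f$ and $g$ have {\em the same type} if
there are a bijection $\sigma: T_f(k) \to T_g(k)$ and $\lambda \in k^*$ with
$\mu_{\sigma(c)}(g) = \mu_c(f)$ and $\rho_{\sigma(c)}(g) = \lambda\rho_c(f)$ for all $c$.
\end{defn}

\subsubsection*{The period computation}
Let $k = \cplx$. The sheaf of relative $2$-forms of $Q \to \A^2$ is generated by the
Poincar\'e residue $\eta$, which equals $dp_1 \wedge dp_2/(2z+1)$ where $2z+1 \neq 0$.
Thus
$$
\omega = d\xi_1 \wedge d\xi_2 \wedge \eta \qquad \text{and} \qquad
\omega_f = dx_1 \wedge dx_2 \wedge \eta
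$$
are nowhere vanishing algebraic $4$-forms on $Q$ and on $Y_f$. Since the units on $Y_f$
are constant, $\omega_f$ is the only such form up to a scalar.

By Key Lemma \ref{lem:key}, the space $X_f$ is contractible. The homology sequence of the
pair $(Y_f,X_f)$ and the Thom isomorphism give
$$
H_4(Y_f,\Z) \cong H_4(Y_f,X_f;\Z) \cong \bigoplus_{c \in T_f} \Z,
$$
where a class is sent to its intersection numbers with the planes $Z_c$. So $H_4(Y_f,\Z)$
has a canonical basis $(\delta_c)$, dual to the planes $Z_c$. In the case
$f = \mathrm{id}$ we write $\delta \in H_4(Q,\Z)$ for the unique basis element, and we put
$$
b = \delta \cdot \delta, \qquad \varpi = \int_\delta \omega.
$$

\begin{thm}
\label{thm:periods}
The constants $b$ and $\varpi$ are non-zero. For every $f$ and every $c \in T_f$,
$$
\delta_c \cdot \delta_c = b\,\mu_c(f) \qquad \text{and} \qquad
\int_{\delta_c} \omega_f = \varpi\,\rho_c(f).
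$$
\end{thm}

\begin{proof}
The equation of $Q$ can be written $(2z+1)^2 - 4(\xi_2p_1 - \xi_1p_2) = 1$. In suitable
affine coordinates it reads $w_0^2 + \cdots + w_4^2 = 1$. Thus $Q$ is diffeomorphic to the
tangent bundle of the real sphere $\Sigma = S^4$, and $\delta = [\Sigma]$ for one of the
two orientations. It follows that $b = \pm 2$. The form $\omega$ is a non-zero multiple of
the standard rotation-invariant $4$-form, which restricts to a volume form on $\Sigma$.
Hence $\varpi \neq 0$.

Choose $N$ and $N_c$ as in (R4). Let $Q_N \subset Q$ and $Y_c \subset Y_f$ be their
preimages. By base change, the map
$$
F_c: Y_c \longrightarrow Q_N, \qquad (x,p,z) \longmapsto (f(x),p,z),
$$
is proper of degree $\mu_c(f)$. It maps $Z_c$ isomorphically onto the boundary plane of
$Q$, and $Y_c$ meets no other component of $Z_f$.

For real $s > 0$, the automorphism $(\xi,p,z) \mapsto (s\xi,s^{-1}p,z)$ of $Q$ preserves
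$\omega$ and is isotopic to the identity. For small $s$ it carries $\Sigma$ to a sphere
$\Sigma_s \subset Q_N$. Let $\theta$ be a closed $4$-form with compact support in $Q_N$
that is Poincar\'e dual to $\Sigma_s$ in $Q_N$. Then $F_c^*\theta$, extended by zero, is a
closed form on $Y_f$ with compact support. Its integral is $1$ over $Z_c$ and $0$ over
the other planes. It is therefore Poincar\'e dual to $\delta_c$, and
$$
\delta_c \cdot \delta_c = \int_{Y_c} F_c^*(\theta \wedge \theta)
= \mu_c(f) \int_{Q_N} \theta \wedge \theta = b\,\mu_c(f).
$$
We have $F_c^*\omega = \operatorname{Jac}(f)\,\omega_f$. Summing over the sheets of $F_c$
away from its branch locus gives
$$
\int_{\delta_c} \omega_f = \int_{Y_c} F_c^*\theta \wedge \omega_f
= \int_{Q_N} \theta \wedge \tau_c\,\omega = \int_{\Sigma_s} \tau_c\,\omega
= \int_{\Sigma} \tau_c(s\xi)\,\omega.
$$
The third equality holds because $\tau_c\,\omega$ is a holomorphic $4$-form on the
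fourfold $Q_N$, hence closed. The left side does not depend on $s$. As $s \to 0$, the
right side tends to $\tau_c(0)\varpi = \varpi\,\rho_c(f)$.
\end{proof}

We return to an arbitrary algebraically closed field $k$.

\begin{cor}
\label{cor:invariance}
If $X_f \cong X_g$, then $f$ and $g$ have the same type.
\end{cor}

\begin{proof}
The maps $f$ and $g$, the points of $T_f$ and $T_g$, and the isomorphism are all defined
over a finitely generated field. Embedding it in $\cplx$, we may assume $k = \cplx$. By
Corollary \ref{cor:extend} there are an isomorphism $\Phi: Y_f \to Y_g$ and a bijection
$\sigma$ with $\Phi(Z_c) = Z_{\sigma(c)}$. Since $\Phi$ preserves intersection numbers,
$\Phi_*\delta_c = \delta_{\sigma(c)}$. Also $\Phi^*\omega_g = \lambda\omega_f$ for some
$\lambda \in \cplx^*$. Now apply Theorem \ref{thm:periods}.
\end{proof}

\subsubsection*{Changing generators}
The next lemma supplies isomorphisms. It also shows that the residues cannot be read off
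from the cylinder $X_f \times \aone$.

\begin{lem}
\label{lem:generators}
Suppose that $(f_1,f_2)$ and $(g_1,g_2)$ are the same ideal $I \subset R$.
\begin{itemize}
\item[i)] If $\varepsilon_g = \lambda\varepsilon_f$ for some $\lambda \in k^*$, then
$X_f \cong X_g$.
\item[ii)] In all cases $X_f \times \aone \cong X_g \times \aone$.
\end{itemize}
\end{lem}

\begin{proof}
View $f$ and $g$ as columns, and put $q = (-p_2,p_1)$, so that $Y_f$ has equation
$qf = z(1+z)$. Write $g = Mf$ and $\Delta = \det M$. The rows $f^\perp = (-f_2,f_1)$ and
$g^\perp = (-g_2,g_1)$ satisfy
$$
f^\perp f = 0, \qquad f^\perp \adj(M) = g^\perp.
$$
As $v$ runs over the columns in $R^2$, the element $g^\perp v$ runs over $I$.

(i) By (R2), $\varepsilon_f((\lambda\Delta - 1)h) = 0$ for all $h$. By (R1),
$\Delta \equiv \lambda^{-1} \bmod I$. Replacing $M$ by $M + vf^\perp$ preserves the
relation $g = Mf$ and changes the determinant to $\Delta + g^\perp v$. We may thus assume
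$\det M = \lambda^{-1}$. Then $(x,q,z) \mapsto (x,qM,z)$ is an isomorphism $Y_g \to Y_f$.
It preserves $x$ and $z$, so it carries $Z_g$ onto $Z_f$.

(ii) If $\Delta h \in I$, then $\varepsilon_f(hh') = \varepsilon_g(\Delta hh') = 0$ for
all $h'$, so $h \in I$. Thus $\Delta$ is a non-zero-divisor, hence a unit, in the
finite-dimensional algebra $R/I$. Choose $e \in R$ and $v \in R^2$ with
$e\Delta - g^\perp v = 1$. The matrix
$$
\widetilde M = \begin{pmatrix} M & v \\ f^\perp & e \end{pmatrix}
$$
has determinant $1$, and it sends the column $(f_1,f_2,0)$ to the column $(g_1,g_2,0)$. If
$q_3$ denotes the coordinate on $\aone$, then $(q,q_3) \mapsto (q,q_3)\widetilde M$
defines an isomorphism $Y_g \times \aone \to Y_f \times \aone$ preserving $x$ and $z$.
\end{proof}

\subsubsection*{The classification}
Note that $f$ is curvilinear exactly when each local ring of $T_f$ has the form
$k[t]/(t^\mu)$. We use the word {\em curvilinear} for such finite schemes too. The next
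two lemmas are standard, and we include their short proofs.

\begin{lem}
\label{lem:shears}
Two closed immersions $\gamma,\gamma': T \to \A^2$ of a finite curvilinear scheme differ
by an automorphism of $\A^2$.
\end{lem}

\begin{proof}
A general linear projection $\A^2 \to \aone$ restricts to a closed immersion on a finite
curvilinear subscheme. After linear changes of coordinates, we may therefore assume that
the component $\gamma_1$ generates the algebra $k[T]$, and that $\gamma_2'$ does too.
Write $\gamma_2' - \gamma_2 = A(\gamma_1)$ and $\gamma_1' - \gamma_1 = B(\gamma_2')$. The
automorphism $(x_1,x_2 + A(x_1))$ followed by $(x_1 + B(x_2),x_2)$ takes $\gamma$ to
$\gamma'$.
\end{proof}

\begin{lem}
\label{lem:normalform}
Let $\varepsilon$ be a linear functional on $k[t]/(t^\mu)$ with
$\varepsilon(t^{\mu-1}) \neq 0$. Up to an automorphism of this algebra, $\varepsilon$ is
determined by $\rho = \varepsilon(1)$.
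\end{lem}

\begin{proof}
We may assume $\mu \geq 2$. Write $\varepsilon(h) = \Res_{t=0}(h\,\zeta)$, where
$\zeta = dA + \rho\,dt/t$ and $t^{\mu-1}A$ is a unit of $k[[t]]$. Choose $u_0 \in k^*$
such that $u_0^{1-\mu}/(1-\mu)$ is the constant term of this unit. By the formal implicit
function theorem, the equation
$$
\frac{u^{1-\mu}}{1-\mu} + \rho\,t^{\mu-1}\log(u/u_0) = t^{\mu-1}A
$$
has a solution $u \in u_0 + tk[[t]]$. Divide by $t^{\mu-1}$ and differentiate. In the
parameter $t' = tu$ we find $\zeta = ({t'}^{-\mu} + \rho\,{t'}^{-1})\,dt'$.
\end{proof}

\begin{thm}[Classification]
\label{thm:classification}
Let $f$ and $g$ be curvilinear. Then $X_f \cong X_g$ if and only if $f$ and $g$ have the
same type. A non-empty finite list of pairs $(\mu_i,\rho_i) \in \Z_{\geq 1} \times k$ is
the list of multiplicities and residues of a curvilinear map if and only if it omits
$(1,0)$.
\end{thm}

\begin{proof}
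One implication is Corollary \ref{cor:invariance}. Conversely, suppose that $f$ and $g$
have the same type, with scalar $\lambda$. By (R1), Lemma \ref{lem:normalform} applies to
$\lambda\varepsilon_{f,c}$ and to $\varepsilon_{g,\sigma(c)}$ for every $c$. It gives an
isomorphism of schemes $\alpha: T_f \to T_g$ such that
$\varepsilon_g(h) = \lambda\varepsilon_f(h \circ \alpha)$ for all $h$. By Lemma
\ref{lem:shears}, $\alpha$ extends to an automorphism of $\A^2$. The components of
$g \circ \alpha$ generate the ideal $(f_1,f_2)$, and by (R3) the functional
$\varepsilon_{g \circ \alpha}$ is a non-zero multiple of $\varepsilon_f$. Lemma
\ref{lem:generators} (i) now gives $X_f \cong X_{g \circ \alpha} \cong X_g$.

The pair $(1,0)$ is excluded by (R1). Given a list of $r$ pairs that omits it, put
$P(x_1) = \prod_{i=1}^r (x_1-i)^{\mu_i}$. By the Chinese remainder theorem there is a
polynomial $B(x_1)$, prime to $P$, such that $dx_1/PB$ has residue $\rho_i$ at $x_1 = i$
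for every $i$. The map $f = (P(x_1),x_2B(x_1))$ is curvilinear and has the required
multiplicities and residues.
\end{proof}

\begin{ex}
For $a \in k^*$ take $f = \bigl(x_1(x_1-1),\ x_2(1 - (1+a)x_1)\bigr)$. The scheme $T_f$
consists of two reduced points, with residues $-1$ and $-1/a$. So we obtain a
one-parameter family of quotients of $\A^5$, each with two boundary planes. The members
with parameters $a$ and $a'$ are isomorphic if and only if $a' = a^{\pm 1}$.
\end{ex}

\section{Examples: complete families}
\label{s:examples}
In this section we prove Theorems \ref{thm:intromoduli} and \ref{thm:introstable}. Every
quasi-projective $k$-scheme has an immersion into some $\PP^n_k$ with $n \geq 1$, and
the properties in question are preserved by pulling back along it. So it suffices to
construct families over $\PP^n_\Q$.

We always pass to projective space in the same way. The data in \eqref{eq:Y} will depend
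on a parameter $a \in \A^{N+1} \setminus \{0\}$. There will be an action of $\gm$ that
scales $a$, acts diagonally on the coordinates $(x,p,z)$, and preserves $Y$ and $Z$.
Taking quotients gives a hypersurface $\cY$ in a direct sum of line bundles on $\PP^N$,
a closed subscheme $\cZ$, and their difference $\cX$. Over the chart $a_i = 1$ these are
the original families. Thus $\cY \to \PP^N$ is affine and flat, $\cX \to \PP^N$ is smooth,
and the fibers are described by Key Lemma \ref{lem:key}.

\subsubsection*{Fourfolds with varying periods}
\begin{prop}
\label{prop:four}
The two items of Theorem \ref{thm:intromoduli} hold for $m = 4$ and $S = \PP^n$, with a
family whose geometric fibers all have isomorphic cylinders $\cX_s \times \aone$.
\end{prop}

\begin{proof}
Let $r = 2^{n+1}-1$ and $P(x_1) = \prod_{i=1}^r (x_1-i)$. For $a = (a_0,\ldots,a_n)$, let
$B_a(x_1)$ be the polynomial of degree $< r$ with
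$$
B_a(i) = a_jP'(i) \qquad \text{whenever } 2^j \leq i < 2^{j+1}.
$$
It depends linearly on $a$. Take $\psi = 1+z$ and
$$
f_1 = P(x_1)\bigl(1 - x_2B_a(x_1)\bigr), \qquad f_2 = x_2^2.
$$
The equation of $Y_f$ is invariant under
$(a,x_2,p_1) \mapsto (sa,s^{-1}x_2,s^2p_1)$, so we get a family over $\PP^n$. As we saw in
\S \ref{s:quotients}, $\cY$ is smooth over $\PP^n$. So is the boundary
$\cZ = \{P = x_2 = 1+z = 0\}$, which is a disjoint union of $r$ vector bundles of rank $2$.

The element $1 - x_2B_a$ is a unit modulo $x_2^2$, with inverse $1 + x_2B_a$. Hence
$(f_1,f_2) = (P,x_2^2)$ for every $a$, and the cylinders are isomorphic by Lemma
\ref{lem:generators} (ii). By (R2), the residue at the point $(i,0)$ is
$$
\Res_{(i,0)} \frac{(1 + x_2B_a(x_1))\,dx_1 \wedge dx_2}{P(x_1)\,x_2^2}
= \frac{B_a(i)}{P'(i)}.
$$
Thus the list of residues consists of the numbers $a_j$, with $a_j$ repeated $2^j$ times.

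Suppose that the fibers over $[a]$ and $[a']$ are isomorphic. By Corollary
\ref{cor:invariance} we may rescale $a'$ so that the two lists agree up to order. Then for
every value $v$,
$$
\sum_{j:\ a_j = v} 2^j = \sum_{j:\ a_j' = v} 2^j.
$$
By the uniqueness of binary expansions, $a = a'$.
\end{proof}

\subsubsection*{Families that survive stabilization}
We use a general position argument to pass from families with small isomorphism classes
to families with no repetitions.

\begin{lem}
\label{lem:general}
Let $n \geq 1$ and $N = 2n+4$. Let $E \subset \PP^N \times \PP^N$ be a constructible set
defined over $\Q$, of dimension at most $N+3$. There is a linear subspace
$L \cong \PP^n$ of $\PP^N$, defined over $\Q$, such that $E \cap (L \times L)$ is contained
in the diagonal.
\end{lem}

\begin{proof}
In the Grassmannian of $n$-planes, those passing through two given distinct points have
codimension $2(N-n) = N+4$. Hence the planes containing a pair of distinct points from $E$
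lie in a proper closed subset. The rational points of the Grassmannian are dense.
\end{proof}

\begin{thm}
\label{thm:stable}
Let $m \geq 4$ and $n \geq 1$. There is a family
$\cX = \cY \setminus \cZ \to \PP^n$ of $m$-folds of the form \eqref{eq:Y}, with non-empty
boundaries of codimension $2$, such that for every $j \geq 0$ the varieties
$\cX_s \times \A^j$ are pairwise non-isomorphic. Over $\cplx$ they are pairwise
non-biholomorphic. If $m \geq 5$, then $\cY$ and $\cZ$ are smooth over $\PP^n$.
\end{thm}

\begin{proof}
Put $N = 2n+4$. We construct a family over $\PP^N$ and a set $E$ as in Lemma
\ref{lem:general} that contains every pair of points whose fibers become isomorphic, or
biholomorphic, after multiplication by some $\A^j$. The restriction of this family to $L$
then proves the theorem.

{\em The case $m \geq 5$.} Let $\PP^N$ parametrize the non-zero polynomials $A(x_1)$ of
degree at most $N$. Take $d = m-2$, $\psi = 1+z$ and
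$$
f_1 = x_2A(x_1) - 1, \qquad f_2 = x_3.
$$
These data are invariant under $(A,x_2) \mapsto (sA,s^{-1}x_2)$. The family $\cY$ is
smooth over $\PP^N$. By \eqref{eq:boundary} the boundary over $[A]$ is
$$
C_A \times \A^{m-3}, \qquad \text{where } C_A = \aone \setminus \{A = 0\}.
$$
Locally on $\PP^N$ the scheme $\cZ$ is an open subscheme of a relative affine space, so it
is smooth over $\PP^N$ as well.

Suppose that the fibers over $[A]$ and $[A']$ become isomorphic after multiplication by
$\A^j$. By Corollary \ref{cor:extend}, $C_A \times \A^l \cong C_{A'} \times \A^l$ with
$l = m-3+j$. The ranks of the unit groups modulo constants show that $A$ and $A'$ have the
same number of distinct roots. If this number is at most $1$, then $C_A \cong C_{A'}$.
Otherwise every morphism from $\A^l$ to either curve is constant, so the isomorphism and
its inverse descend to the curves. The holomorphic case is the same, with first Betti
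numbers in place of unit groups and with Picard's theorem giving the constancy. A
biholomorphism between such curves is algebraic.

In all cases, some element of $PGL_2$ carries $\{A = 0\} \cup \{\infty\}$ onto
$\{A' = 0\} \cup \{\infty\}$. Let $E$ be the set of pairs $([A],[A'])$ with this property.
Given $[A]$ and the element of $PGL_2$, there are finitely many possibilities for $[A']$.
Hence $\dim E \leq N+3$.

{\em The case $m = 4$.} Let $\PP^N$ parametrize the non-zero binary forms $F(x_1,x_2)$ of
degree $N$. Put $w = 1+z$, and take $d = 2$ and
$$
f_1 = F + x_1^{N+1}, \qquad f_2 = x_2^{N+1}, \qquad \psi = w^{N+1}.
$$
The equation of $Y$ is
\begin{equation}
\label{eq:singular}
x_2^{N+1}p_1 - (F + x_1^{N+1})p_2 - zw^{N+1} = 0.
\end{equation}
It is invariant under $(F,x,p) \mapsto (sF,sx,s^{-N-1}p)$, and so is $Z$. The set $T$ is
given by $x_2 = x_1^N(x_1 + F(1,0)) = 0$. It consists of the origin and at most one other
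point, at which $df_1 \neq 0$. We have $Z = \{x \in T,\ w = 0\}$.

We determine the points of multiplicity exactly $N$ on $Y$. Outside $Z$ the variety $Y$ is
smooth. At a point of $Z$ with $x \neq 0$, the term $f_1p_2$ vanishes to order at most $2$
and the other terms of \eqref{eq:singular} vanish to order at least $N+1$. So the
multiplicity there is at most $2$. At a point of $Z$ with $x = 0$ and $p_2 = 0$, every
term vanishes to order at least $N+1$. At a point of $Z$ with $x = 0$ and $p_2 \neq 0$,
the initial form of \eqref{eq:singular} is a non-zero multiple of $F$.

Consequently $Y \times \A^j$ has points of multiplicity exactly $N$, and at each of them
its scheme-theoretic tangent cone is $\{F(x_1,x_2) = 0\} \subset \A^{5+j}$. The tangent
cone depends only on the completed local ring. Suppose that the fibers over $[F]$ and
$[F']$ become isomorphic, or biholomorphic, after multiplication by $\A^j$. By Corollary
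\ref{cor:extend}, an invertible linear substitution in $5+j$ variables takes $F$ to a
multiple of $F'$. It takes the span of the linear factors of $F$ onto the span of those of
$F'$. Both spans lie in the span of $x_1$ and $x_2$, so $[F]$ and $[F']$ lie in the same
orbit of $PGL_2$. The set $E$ of such pairs has dimension at most $N+3$.
\end{proof}

Theorem \ref{thm:introstable} follows from Theorem \ref{thm:stable} and Key Lemma
\ref{lem:key}. We also obtain the existence part of Theorem \ref{thm:intromoduli}.

\begin{thm}
\label{thm:moduli}
Let $m \geq 4$ and let $S$ be a quasi-projective $k$-scheme. There are a smooth affine
morphism $\cY \to S$ of relative dimension $m$ and a closed subscheme $\cZ \subset \cY$,
smooth over $S$ of relative codimension $2$, with the following property. The fibers of
$\cY \setminus \cZ \to S$ are pairwise non-isomorphic, strictly quasi-affine and
$\aone$-contractible, and each is the base of a $\ga$-torsor with total space $\A^{m+1}$.
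\end{thm}

\begin{proof}
We may assume $S = \PP^n$. Use Proposition \ref{prop:four} if $m = 4$ and Theorem
\ref{thm:stable} if $m \geq 5$, together with Key Lemma \ref{lem:key}.
\end{proof}

\subsubsection*{Dimension $\leq 3$}
We check that the bound $m \geq 4$ in Theorems \ref{thm:stable} and \ref{thm:moduli}
cannot be lowered, even if the ambient affine variety is allowed to be singular.

\begin{prop}
\label{prop:three}
Let $Y$ be a complex affine variety of dimension at most $3$, and let $Z \subset Y$ be
closed of codimension $\geq 2$. If $X = Y \setminus Z$ is smooth and $H^i(X,\Q) = 0$ for
all $i > 0$, then $Z$ is empty.
\end{prop}

\begin{proof}
After normalizing and multiplying by an affine space, we may assume that $Y$ is a normal
threefold. Choose a projective closure $\overline Y$ and a projective resolution
$\pi: \overline X \to \overline Y$ that is an isomorphism over $X$, such that
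$D = \overline X \setminus X$ is a divisor with smooth components $D_i$. By Poincar\'e
duality $H^1_c(X,\Q) = H^3_c(X,\Q) = 0$. Hence $D$ is connected and
$H^2(\overline X,\Q) \to H^2(D,\Q)$ is surjective. Since $H^2(X,\Q) = 0$, the classes of
the $D_i$ span $H^2(\overline X,\Q)$.

Suppose $Z \neq \emptyset$. The set $\pi(D) = Z \cup (\overline Y \setminus Y)$ is
connected, so every component of $Z$ is a curve. Choose $h \in \cplx[Y]$ that is
non-constant on each of these curves, and a general $v \in \cplx$. The equation $h = v$
cuts out a non-zero effective Cartier divisor $\Gamma$ on $D \cap \pi^{-1}(Y)$. It lies
over a finite subset of $Y$, so it is complete and is a Cartier divisor on all of $D$. Let
$\Delta \in H^2(\overline X,\Q)$ restrict to the class of $\Gamma$, and let $H$ be the
pullback of an ample class on $\overline Y$. Since $\Gamma$ is principal near its support
and is contracted by $\pi$,
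$$
\Delta^2 \cdot D_i = \Delta \cdot H \cdot D_i = 0 \qquad \text{for all } i.
$$
Let $A$ be a smooth very ample divisor on $\overline X$. Its class is a combination of the
$D_i$, so $\Delta^2 \cdot A = \Delta \cdot H \cdot A = 0$. On the other hand
$H^2 \cdot A > 0$. By the Hodge index theorem, the divisor class $\Delta|_A$ is numerically
trivial. Thus $A \cdot \Gamma|_{D_i} = \Delta \cdot A \cdot D_i = 0$ for every $i$. This is
impossible, because $\Gamma$ is effective and non-zero.
\end{proof}

\begin{cor}
\label{cor:sharp}
A smooth $\aone$-contractible variety of dimension at most $3$ is not the complement of a
non-empty closed subset of codimension $\geq 2$ in an affine variety.
\end{cor}

\begin{proof}
An $\aone$-contractible variety remains so over $\overline k$, and there it has the
$\ell$-adic cohomology of a point. Descend the given varieties to a finitely generated
field and embed that field in $\cplx$. By invariance of $\ell$-adic cohomology under
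extension of algebraically closed fields, and by comparison with singular cohomology,
Proposition \ref{prop:three} applies.
\end{proof}

\section{Consequences, Questions, and Comments}
\label{s:comments}

\subsubsection*{Moduli of quotients and of actions}
Let $k$ be algebraically closed. Theorem \ref{thm:classification} identifies the following
set of isomorphism classes with the points of a projective variety.

\begin{cor}
Consider the maps $f$ for which $T_f$ consists of $r$ points of length $2$ and the residues
are not all zero. The isomorphism classes of the fourfolds $X_f$ correspond bijectively to
the $k$-points of $\PP^{r-1}/\mathfrak S_r$, that is, of the weighted projective space
$\PP(1,2,\ldots,r)$.
\end{cor}

Conjugate actions have isomorphic quotients. So the case $m = 4$ of Theorem
\ref{thm:stable}, restricted to an affine chart, has the following consequence.

\begin{cor}
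For every $n$ there is a family, parametrized by $\cplx^n$, of locally trivial triangular
$\ga$-actions on $\cplx^5$, no two of which are holomorphically conjugate. This remains
true after adjoining any number of variables on which the group acts trivially.
\end{cor}

\subsubsection*{Two questions in dimension $4$}
\begin{rem}
\label{rem:acyclic}
Let $Y$ be a smooth complex affine fourfold and $Z \subset Y$ a smooth closed surface with
contractible complement. Then $H_i(Z,\Z) \cong H_{i+4}(Y,\Z)$, and this group vanishes for
$i > 0$ by the Andreotti--Frankel theorem. So each component of $Z$ is acyclic. In
particular, boundaries like the $C_A \times \A^{m-3}$ of Theorem \ref{thm:stable} cannot
carry moduli in dimension $4$.
\end{rem}

\begin{question}
\label{q:stable}
Can one take $\cY$ and $\cZ$ smooth over the base in Theorem \ref{thm:stable} when $m = 4$?
In particular, can an acyclic surface other than $\A^2$ be the boundary of an
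$\aone$-contractible variety in a smooth affine fourfold?
\end{question}

Corollary \ref{cor:invariance} holds for all $f$, but our proof of its converse uses
curvilinearity. The first undecided case is the following, in which both maps have the
single pair $(\mu,\rho) = (4,0)$.

\begin{question}
Are the fourfolds $X_{(x_1^2,x_2^2)}$ and $X_{(x_1^4,x_2)}$ isomorphic?
\end{question}

\end{document}
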